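# Connecting the Dots After Composition: Pessimistic and Optimistic Privacy Loss Distributions in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doroshenko et al. [6] showed how to replace a privacy loss distribution (PLD) by a pessimistic and an optimistic estimate on a grid. When $k$ such estimates are composed, their errors can grow to order $\sqrt k$ and $k$ grid intervals, respectively. We construct estimates of the composition that are within two grid intervals of the truth, for every $k$.

Consider arbitrary PLDs with $N$ atoms in total, a bounded range of $\varepsilon$, an error of $O(\Delta)$ in $\varepsilon$, and an inverse-polynomial error in $\delta$. Our randomized algorithm then takes time $(N+1/\Delta)^{1+o(1)}$, which is almost linear in the size of the input and the grid. To our knowledge, the best earlier bound was $\tilde O(N+k/\Delta)$. We also give deterministic near-linear algorithms for several common classes of inputs.

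**Keywords:** privacy loss distribution, privacy accounting, composition, pessimistic and optimistic estimates

## 1 Introduction

A system that uses differential privacy [8] usually runs many mechanisms on the same data, and must report the parameters $(\varepsilon,\delta)$ of their composition. Computing these exactly is #P-complete [15]. Numerical accountants instead use the *privacy loss distribution* (PLD) [14, 17], which turns composition into convolution. They move each PLD onto a grid and convolve the results with the fast Fourier transform (FFT) [13].

Doroshenko et al. [6] studied the discretization step. Their *pessimistic* estimate, which bounds $\delta$ from above, is the best one on a given grid. Their *optimistic* estimate is proved to bound $\delta$ from below, but has no accuracy guarantee. They ask how the quality of such estimates can be quantified.

Other work has bounded the cost of reaching a given accuracy. Let $m$ be the range of $\varepsilon$ divided by the permitted error in $\varepsilon$. Gopi et al. [12] compose $k$ different mechanisms in time $\tilde O(k^{1.5}m)$. Ghazi et al. [10] reduce this to $\tilde O(km)$, provided that partial compositions have suitably small ranges. More recently, Feldman and Shenfeld [9] used the pessimistic estimate of [6] in a fast accountant for random allocation, where likelihood ratios are added rather than losses. For general composition, the known bounds all contain the product $km$.

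### Our Contributions

We call a pessimistic and an optimistic estimate *tight* if they are accurate to two grid intervals in $\varepsilon$ and to an additive $\beta$ in $\delta$. Let the grid have interval $\Delta$ and range $[-R,R]$, with $R=m\Delta$. Let the $k$ input PLDs have $N$ atoms in total.

- **Arbitrary PLDs (Theorem 5.1).** A randomized algorithm computes tight estimates of the composition with probability $1-\beta$, in time
$$(N+m)\,e^{O(\sqrt{\ell\log\ell})}+\tilde O(kR),\qquad \ell=\log(8Nm/\beta).$$
Nothing is assumed about the shapes or tails of the PLDs. For polylogarithmic $R$ and inverse-polynomial $\beta$, the time is $(N+m)^{1+o(1)}$. Reading the input and filling the grid already takes $N+m$ steps.

- **Errors that do not accumulate (Theorem 4.3).** A discretization with signed weights gives tight estimates deterministically, on a working grid that does not depend on $k$. In contrast, composing pessimistic or optimistic estimates of the individual mechanisms can lose $\Omega(\sqrt k)$ or $\Omega(k)$ intervals, however those estimates are chosen (Lemma 4.4).

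- **Structured PLDs (Theorem 5.4).** Deterministic time $\tilde O(N+m)$ suffices if each PLD has boundedly many atoms or is supported on an arithmetic progression.

## 2 Preliminaries

We write $[x]_+=\max\{x,0\}$ and $\mathrm i=\sqrt{-1}$. For a finite measure $\mu$ on $\mathbb R$, its mass is $|\mu|$ and its transform is $\hat\mu(\omega)=\int e^{\mathrm i\omega x}\mu(dx)$.

### 2.1 Hockey-Stick Curves and PLDs

The *hockey-stick curve* of a pair $(A,B)$ of discrete distributions is $h(\alpha)=\sum_o[A(o)-\alpha B(o)]_+$. It is convex and non-increasing, with $h(0)=1$ and $h(\alpha)\ge1-\alpha$. We put $\delta(\varepsilon)=h(e^\varepsilon)$.

The PLD of $(A,B)$ is the law of $\log(A(o)/B(o))$ for $o\sim A$. It lives on $\mathbb R\cup\{+\infty\}$ and satisfies $\int e^{-x}\,\mathsf{PLD}(dx)\le1$. Moreover,
$$\delta(\varepsilon)=\int g(x-\varepsilon)\,\mathsf{PLD}(dx),\qquad g(y):=[1-e^{-y}]_+ .$$
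The PLD of a product of pairs is the convolution of their PLDs.

We write $(P,Q)\succeq(A,B)$ if the curve of $(P,Q)$ is everywhere at least that of $(A,B)$. This order is preserved by products. A product of dominating pairs also dominates the adaptive composition of the corresponding mechanisms [19].

**Lemma 2.1** ([6, Lemma 3.2]). *Let $h:[0,\infty)\to[0,1]$ be convex, non-increasing and piecewise linear with finitely many pieces. Suppose $h(0)=1$ and $h(\alpha)\ge1-\alpha$. Then $h$ is the curve of a pair whose finite privacy losses are the logarithms of the breakpoints of $h$. This pair can be computed in linear time.*

### 2.2 The Accounting Problem

The input consists of:

- PLDs $\mathsf{PLD}_1,\dots,\mathsf{PLD}_k$ of pairs $(A_i,B_i)$, given as lists with $N$ atoms in total;
- an interval $\Delta\le1$ and an integer $m$ with $R:=m\Delta\ge1$;
- a tolerance $\beta\in(0,1/2]$.

From now on $(A,B)$, $h$, $\delta$ and $\mathsf{PLD}$ refer to the product of the $k$ pairs. We assume that each $\mathsf{PLD}_i$ has a finite atom, since otherwise $\delta\equiv1$. Let $\varepsilon_j=j\Delta$, $\alpha_j=e^{\varepsilon_j}$ and $\mathcal E=\{\varepsilon_j:|j|\le m\}\cup\{\pm\infty\}$.

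**Definition 2.2.** Estimates $(P^\uparrow,Q^\uparrow)\succeq(A,B)\succeq(P^\downarrow,Q^\downarrow)$ are *tight* if the following hold.

1. The PLD of $(P^\uparrow,Q^\uparrow)$ is supported on $\mathcal E$.
2. The PLD of $(P^\downarrow,Q^\downarrow)$ has $\tilde O(m)$ atoms, at most one of which is outside $\Delta\mathbb Z$.
3. For all $|\varepsilon|\le R$,
$$\delta(\varepsilon+2\Delta)-\beta\le\delta^\downarrow(\varepsilon)\le\delta(\varepsilon)\le\delta^\uparrow(\varepsilon)\le\delta(\varepsilon-2\Delta)+\beta .$$

The exceptional atom is necessary. Take $h(\alpha)=\max\{1-\alpha,p\}$ with $\beta<p<1-e^{-\Delta}$. An optimistic curve equals $1-\alpha$ on $[0,1-p]$. If it is also linear on $[e^{-\Delta},1]$, it vanishes at $1$, although $\delta(2\Delta)=p$.

We charge unit cost for real arithmetic, rounding, elementary functions and random draws. The notation $\tilde O$ hides powers of $\log(8Nm/\beta)$. The notation $O^*$ hides a factor $e^{O(\sqrt{\ell\log\ell})}$, where $\ell=O(\log(8Nm/\beta))$.

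## 3 Finitely-Supported PLDs from Fourier Samples

We first reduce the problem to approximating $\delta$ at grid points, and then to approximating a Fourier transform.

### 3.1 From Values to Estimates

Let $m'=m+1+\lceil\log(3/\beta)/\Delta\rceil=\tilde O(m)$. Call numbers $(d_j)_{|j|\le m'}$ *good* if
$$\delta(\varepsilon_{j+1})-\beta/3\le d_j\le\delta(\varepsilon_j)\qquad\text{for all } j.$$

**Lemma 3.1.** *Tight estimates can be computed from good numbers in time $\tilde O(m)$.*

*Proof.* We may assume $d_j\ge0$. By Lemma 2.1, it suffices to construct the two curves.

*Pessimistic curve.* For $|j|\le m$, let $u_j$ be the minimum of $1$ and the numbers $d_{l-1}+\beta/3$ for $-m\le l\le j$. The $u_j$ are non-increasing, and
$$h(\alpha_j)\le u_j\le h(\alpha_{j-1})+\beta/3.$$
Let $h^\uparrow$ be the lower convex hull of $(0,1)$ and the points $(\alpha_j,u_j)$, continued as a constant. It is convex and non-increasing. Its vertices lie on or above the convex, non-increasing curve $h$, so $h^\uparrow\ge h$. For $\varepsilon\in[\varepsilon_j,\varepsilon_{j+1})$ we have $\delta^\uparrow(\varepsilon)\le u_j\le\delta(\varepsilon-2\Delta)+\beta$.

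*Optimistic curve.* Let $f$ be the lower convex hull of the points
$$(0,d_{-m'}),\qquad(\alpha_j,d_{j+1})\ \text{ for }-m'\le j<m',\qquad(\alpha_{m'},0),$$
continued by zero. It is convex and non-increasing. For two consecutive points of this list, both heights are at most the value of $h$ at the right-hand point. Hence $f\le h$.

Put $h^\downarrow(\alpha)=\max\{f(\alpha),1-\alpha\}$. This is a valid curve below $h$. The convex function $f(\alpha)-(1-\alpha)$ is nonpositive at $0$, so taking the maximum adds at most one breakpoint.

Every listed point lies on or above the convex function
$$\alpha\mapsto h(e^{2\Delta}\alpha)-2\beta/3-\alpha/\alpha_{m'}.$$
For the first point, this uses $h(\alpha_{1-m'})\ge1-\alpha_{1-m'}\ge1-\beta/3$. Therefore $f$ also lies above this function. Finally, $\alpha/\alpha_{m'}\le\beta/3$ for $\alpha\le e^R$, which gives the lower bound in Definition 2.2. ∎

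### 3.2 Smoothing the Hockey Stick

Fix $L=\lceil\log(Cm/\beta)\rceil$ for a large constant $C$. For $w\in(0,1]$, let $Z_w$ be Gaussian with mean $w/2$ and variance $w^2/(8L)$. Define
$$g_w(y)=(1-e^{-y})\Pr[Z_w\le y],\qquad F_w=1-g_w,$$
with $g_w(+\infty)=1$. The smoothing takes place essentially to the right of the kink of $g$. This will keep our errors small even when there is much more mass just below $\varepsilon$ than above it.

**Lemma 3.2.** *For all $y$:*

1. *$g_{w'}(y)\le g_w(y)\le g(y)$ whenever $w\le w'\le1$;*
2. *$g(y)-g_w(y)\le g(y)\mathbf 1[y\le w]+e^{-L}$;*
3. *$0\le F_w(y)\le3\min\{1,e^{-y}\}$.*

*Proof.* For (1), note that $Z_w$ has the law of $wZ_1$, and that $1-e^{-y}$ has the sign of $y$.

For (2), the case $0\le y\le w$ is immediate. If $y>w$, use $\Pr[Z_w>y]\le e^{-L}$. If $y<0$, then $-g_w(y)\le e^{|y|}e^{-L(1+2|y|/w)^2}\le e^{-L}$.

For (3), nonnegativity follows from (1), and the upper bound for $y\le0$ follows from (2). For $y\ge0$, use
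$$F_w(y)=\Pr[Z_w>y]+e^{-y}\Pr[Z_w\le y]\tag{1}$$
and $\Pr[Z_w>y]\le e^{-y}\,\mathbb Ee^{Z_w}\le2e^{-y}$. ∎

Set
$$\lambda=\frac1{2m'\Delta}\le\frac12,\qquad T=\frac L\lambda,\qquad M_w=\Big\lceil\frac{2LT}{\pi w}\Big\rceil=\tilde O(R/w).$$

**Lemma 3.3.** *Let $\nu\le\mathsf{PLD}$ be a nonnegative measure on $\mathbb R$, and let $\mu(dx)=e^{-\lambda x}\nu(dx)$. Suppose that $\hat\mu(2\pi t/T)$ is known to within $e^{-L}/M_w$ for all integers $|t|\le M_w$. Then the integrals $\int F_w(x-\varepsilon_j)\,\nu(dx)$, for $|j|\le m'$, can all be computed to within $O(e^{-L})$ in time $\tilde O(m+M_w)$.*

*Proof.* Both $|\nu|$ and $\int e^{-x}\nu(dx)$ are at most $1$, so Hölder's inequality gives $|\mu|\le1$. Let
$$H(\varepsilon)=e^{-\lambda\varepsilon}\int F_w(x-\varepsilon)\,\nu(dx).$$
Lemma 3.2(3) gives $0\le H(\varepsilon)\le3e^{-\lambda|\varepsilon|}$.

The Fourier transform of $H$ is $\hat\mu(\omega)c(\omega)$, where, by (1) and with $z=\lambda-\mathrm i\omega$,
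$$c(\omega)=\int e^{zy}F_w(y)\,dy=\frac{\mathbb Ee^{zZ_w}}{z}+\frac{\mathbb Ee^{(z-1)Z_w}}{1-z}.$$
In particular, $|c(\omega)|\le4e^{-w^2\omega^2/(16L)}/\max\{\lambda,|\omega|\}$. Poisson summation gives
$$\sum_{n\in\mathbb Z}H(\varepsilon+nT)=\frac1T\sum_{\omega\in(2\pi/T)\mathbb Z}\hat\mu(\omega)\,c(\omega)\,e^{-\mathrm i\omega\varepsilon}.$$

For $\varepsilon=\varepsilon_j$ we have $\lambda|\varepsilon|\le1/2$, and there are three sources of error.

- The terms with $n\ne0$ on the left sum to $O(e^{-\lambda T})=O(e^{-L})$.
- The unknown terms on the right contribute $O\big(\int_{4L/w}^\infty e^{-w^2\omega^2/(16L)}\,d\omega/\omega\big)=O(e^{-L})$.
- The known terms have $\frac1T\sum|c(\omega)|=O(1+\log M_w)$, so their inaccuracy costs $O(e^{-L})$.

One FFT of length $T/\Delta=2m'L$ evaluates the truncated sum at every $\varepsilon_j$. We then multiply by $e^{\lambda\varepsilon_j}\le2$. ∎

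Let $\mu_i=e^{-\lambda x}\mathsf{PLD}_i$, restricted to $\mathbb R$. Then $|\mu_i|\le1$, and for $\nu=\mathsf{PLD}|_{\mathbb R}$ we have $\mu=\mu_1*\dots*\mu_k$. Let $X_i$ be $2\pi/T$ times an independent draw from $\mu_i/|\mu_i|$. The samples needed in Lemma 3.3 are then
$$\hat\mu(2\pi t/T)=|\mu|\prod_i\mathbb Ee^{\mathrm itX_i}.\tag{2}$$

**Corollary 3.4.** *Given (2) to within $e^{-L}/M_\Delta$ for all $|t|\le M_\Delta=\tilde O(m)$, tight estimates can be computed in time $\tilde O(m)$.*

*Proof.* Lemma 3.2 gives $g(y-\Delta)-e^{-L}\le g_\Delta(y)\le g(y)$. Since $F_\Delta(+\infty)=0$, Lemma 3.3 approximates $\int g_\Delta(x-\varepsilon_j)\,\mathsf{PLD}(dx)$ to within $O(e^{-L})$. Subtracting this error bound yields good numbers. Now apply Lemma 3.1. ∎

## 4 Signed PLDs with Finite Support

Connecting the dots divides each atom between its two neighboring grid points. We divide it among logarithmically many points and allow negative weights. The intermediate objects are then no longer PLDs, but Corollary 3.4 restores validity at the end. The kernel below comes from regularized sampling theory [16], and the case $k=1$ of Lemma 4.2 is the nonuniform FFT [7].

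For an integer $d\ge1$, let $K_0(x)=\frac{\sin\pi x}{\pi x}e^{-x^2/d}$ and $K(x)=K_0(x)\mathbf 1[|x|\le d]$.

**Lemma 4.1.** *For all real $x$ and $\omega$, the sum $\sum_{n\in\mathbb Z}K(x-n)e^{\mathrm i\omega n}$ has modulus at most $1+e^{-d}$. If $|\omega|\le1$, it is within $3e^{-d}$ of $e^{\mathrm i\omega x}$.*

*Proof.* Let $Y$ be centered Gaussian with variance $2/d$, and let $\chi(\xi)=\Pr[|Y-\xi|<\pi]$. Then $K_0(x)=\frac1{2\pi}\int\chi(\xi)e^{\mathrm i\xi x}d\xi$. Poisson summation gives
$$\sum_nK_0(x-n)e^{\mathrm i\omega n}=\sum_n\chi(\omega+2\pi n)\,e^{\mathrm i(\omega+2\pi n)x}.$$
The weights on the right are nonnegative and sum to $1$. If $|\omega|\le1$, then $1-\chi(\omega)\le\Pr[|Y|>2]\le e^{-d}$. Replacing $K_0$ by $K$ changes the left side by at most $\frac2{\pi d}\sum_{n\ge0}e^{-d-2n}\le e^{-d}$. ∎

**Lemma 4.2.** *Let $\nu_1,\dots,\nu_k$ be complex measures of total variation at most $1$, with $N$ atoms in total. Let the support of $\nu_i$ have diameter $a_i$. Then $\prod_i\hat\nu_i(t)$ can be computed to within $\gamma\le1/2$, for all integers $|t|\le M$, in time*
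$$\Big(N+M+\sum_i\min\{M,a_iM\}\Big)\,\mathrm{polylog}(NM/\gamma).$$

*Proof.* Put $n=\lceil2\pi M\rceil$, $\tau=2\pi/n$ and $d=\lceil\log(9k/\gamma)\rceil$. Spread each atom $x$ over the points $l\tau$ with weights $K(x/\tau-l)$. Since $|t|\tau\le1$, Lemma 4.1 shows that the product of the transforms changes by at most $3ke^{-d}(1+e^{-d})^k\le\gamma$.

The new $\nu_i$ is a polynomial modulo $z^n-1$, occupying $O(\min\{n,a_iM+d\})$ consecutive exponents. Multiply these polynomials by FFT along a balanced binary tree. The length of a node is at most the total length of its leaves, so each level meets the time bound. A final FFT evaluates the product. ∎

By rescaling, the case $k=1$ evaluates any exponential sum with $N$ terms at all $|t|\le M$. The time is $N+M$ times a polylogarithm, which includes the ratio of the total coefficient size to the accuracy.

**Theorem 4.3.** *Let $m_i$ be the smaller of $m$ and $1/\Delta$ times the diameter of the finite support of $\mathsf{PLD}_i$. Tight estimates can be computed deterministically in time $\tilde O(N+m+\sum_im_i)$. For $k$ copies of one PLD with $q$ atoms, time $\tilde O(q+m)$ suffices.*

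*Proof.* Evaluate (2) by Lemma 4.2 and apply Corollary 3.4. For identical copies, evaluate one factor with an error $3k$ times smaller, and raise it to the $k$th power. ∎

The working grid here is finer than $\mathcal E$ by a factor $O(\log(m/\beta))$, whatever $k$ is.

### 4.1 Comparison to Connecting the Dots

No choice of estimates for the individual mechanisms avoids the accumulation of error.

**Lemma 4.4.** *Let every $\mathsf{PLD}_i$ be the point mass at $\Delta/2$, so that $\delta(\varepsilon)=[1-e^{\varepsilon-k\Delta/2}]_+$. Replace each by an estimate supported on $\mathcal E$, and compose the estimates.*

1. *If the estimates are optimistic, then $\delta^\downarrow(0)=0$.*
2. *If they are pessimistic, then $\delta^\uparrow(k\Delta/2+\sqrt k\Delta/8)\ge\frac3{32}\big(1-e^{-\sqrt k\Delta/8}\big)$.*

*Proof.* An optimistic curve vanishes at $e^{\Delta/2}$. Its PLD therefore has no atom above $\Delta/2$, and hence none above $0$. This proves (1).

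By [6, Lemma 4.1], every pessimistic estimate on $\mathcal E$ dominates the one that interpolates the true curve linearly between grid points. That estimate has mass $1/(1+e^{-\Delta/2})\ge1/2$ at $\Delta$ and the rest at $0$. Its $k$-fold convolution stochastically dominates $\Delta(k+Y)/2$, where $Y$ is a sum of $k$ independent uniform signs. Since $\mathbb EY^4\le3k^2$, the Paley–Zygmund inequality gives $\Pr[Y\ge\sqrt k/2]\ge3/32$. This proves (2). ∎

## 5 Composition in Almost-Linear Time

Theorem 4.3 can still take time $km$ when the PLDs are sparse but wide. Our main result removes this product.

**Theorem 5.1.** *For arbitrary PLDs, a randomized algorithm outputs tight estimates with probability at least $1-\beta$, in time $O^*(N+m)+\tilde O(kR)$.*

**A First Attempt.** One could approximate (2) crudely at high frequencies, since these contribute little to $\delta$. This gives an additive error in $\delta$. Definition 2.2, however, permits only $\beta$ plus about $\Delta$ times the slope of $\delta$, and the slope is tiny in the tail.

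**Our Approach.** We instead discard some outcomes of $(X_1,\dots,X_k)$ and treat the rest to high precision. Almost every outcome is discarded with only a small probability. The resulting error is therefore relative, even far in the tail.

### 5.1 Discarding Outcomes

We need the following standard construction of a maximal dissociated set; compare [3].

**Lemma 5.2.** *Given $\mathcal T\subseteq\{-M,\dots,M\}$, in time $M\,\mathrm{polylog}(2M)$ we can find $b_1,\dots,b_D\in\mathcal T$ with $D=O(\log 2M)$, and vectors $s(t)\in\{-1,0,1\}^D$, such that $t=\sum_ls_l(t)b_l$ for every $t\in\mathcal T$.*

*Proof.* Scan $\mathcal T$. Keep an element if it is not a $\{-1,0,1\}$-combination of those already kept. The kept elements have distinct subset sums, since otherwise the last element in a relation would not have been kept. Thus $2^D\le2DM+1$. A table of the representable integers and their representations has length $O(DM)$ and is updated $D$ times. ∎

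**Lemma 5.3.** *Let $X_1,\dots,X_k$ be independent real random variables with $N$ atoms in total and sum $S$. Let $M\ge1$, let $\rho,\gamma\in(0,1/2]$, and put $\ell=\log(8NM/\gamma)$. In time $(N+M/\rho)\,e^{O(\sqrt{\ell\log\ell})}$, a randomized algorithm implicitly selects a set $G$ of outcomes and outputs one number for each integer $|t|\le M$, such that:*

1. *with probability at least $1-\gamma$, every output is within $\gamma$ of $\mathbb E[e^{\mathrm itS}\mathbf 1_G]$;*
2. *for every function $f$ from outcomes to $[0,1]$, the mean of $\mathbb E[f\mathbf 1_{G^c}]$ over the algorithm's coins is at most $\rho\,\mathbb Ef+\gamma$.*

*Proof.* Let $\phi_i(t)=\mathbb Ee^{\mathrm itX_i}$ and $V(t)=\sum_i(1-|\phi_i(t)|^2)$.

**Step 1: Finding the relevant frequencies.** Draw $c_i$ independently from the law of $X_i$, and let
$$U(t)=\sum_i\big(1-\operatorname{Re}\,e^{-\mathrm itc_i}\phi_i(t)\big).$$
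The summands are independent and lie in $[0,2]$, and their means sum to $V(t)$. Hence $\mathbb Ee^{U(t)/2}\le e^{V(t)}$. By Markov's inequality and a union bound, with probability at least $1-\gamma$,
$$U(t)\le2V(t)+2\ell\qquad\text{for all }|t|\le M.\tag{3}$$

Compute $U$ to within $1$ by Lemma 4.2. Let $\mathcal T$ be the set of $t$ at which the computed value is at most $C_1\ell$, for a large constant $C_1$. Then $U(t)=O(\ell)$ on $\mathcal T$, regardless of (3).

Replacing $X_i$ by $X_i-c_i$ changes the answers by known phases. We may therefore assume $c_i=0$, so that $U(t)=\sum_i\mathbb E[1-\cos tX_i]$.

**Step 2: Separating the jumps.** Apply Lemma 5.2 to $\mathcal T$. For real $x$, let $\theta(x)\in(-\pi,\pi]^D$ be the vector $(b_lx)_l$ reduced modulo $2\pi$. Then
$$e^{\mathrm itx}=e^{\mathrm i\langle s(t),\theta(x)\rangle}\qquad(t\in\mathcal T).\tag{4}$$
Since $1-\cos y\ge2y^2/\pi^2$ on $[-\pi,\pi]$, the Cauchy–Schwarz inequality gives
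$$\sum_i\mathbb E\|\theta(X_i)\|_1^2\le\frac{\pi^2D}2\sum_lU(b_l)=O(\ell^3).$$

Put $r=\lceil\sqrt{\ell/\log\ell}\,\rceil$ and $\xi=\frac14e^{-4\ell/r}$. Say that $X_i$ *jumps* if $\|\theta(X_i)\|_1>\xi$, and let $p_i$ be the probability of this event. We have $p_i<1$, because $0$ is an atom of $X_i$.

By Markov's inequality, $\sum_ip_i=O(\ell^3/\xi^2)$. Choose an integer $J=O(\ell^3/\xi^2)$ that is at least $2\ell$ and at least $6\sum_ip_i$. By the Chernoff bound, more than $J$ variables jump with probability at most $2^{-J}\le\gamma$.

**Step 3: Choosing $G$.** Assign the indices independently and uniformly to $\lceil J^2/\rho\rceil$ blocks. For a block $I$, let $\eta_I=\sum_{i<i'\in I}p_ip_{i'}$.

If $\sum_I\eta_I>1$, take $G=\emptyset$ and output zeros. By Markov's inequality, this happens with probability at most $\rho/2$. Otherwise, let $G$ consist of the outcomes in which no block contains two jumps.

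For a fixed outcome with at most $J$ jumps, two of them share a block with probability at most $\rho/2$. Such an outcome therefore lies outside $G$ with probability at most $\rho$. This proves (2).

Suppose from now on that $\sum_I\eta_I\le1$. Split $\phi_i=u_i+v_i$ into the contributions of non-jumps and jumps. Independence gives $\mathbb E[e^{\mathrm itS}\mathbf 1_G]=\prod_I\Psi_I(t)$, where the product is over nonempty blocks and
$$\Psi_I=\prod_{i\in I}u_i+\sum_{i\in I}v_i\prod_{i'\in I\setminus\{i\}}u_{i'}.$$
Each $\Psi_I$ is the transform of a sub-probability measure, so $|\Psi_I|\le1$.

**Step 4: Frequencies outside $\mathcal T$.** Here we output zero. To justify this, let $y_i=1-|\phi_i(t)|$, $y_I=\sum_{i\in I}y_i$ and $p_I=\sum_{i\in I}p_i$. Since $p_I^2\le p_I+2\eta_I\le p_I+2$, we have $p_I\le2$. Also,
$$|\phi_i|\le e^{-y_i},\qquad|u_i|\le|\phi_i|+p_i\le e^{p_i-y_i},\qquad|v_i|\le p_i\le e\,p_i\,e^{-y_i}.$$
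The difference $\prod_{i\in I}\phi_i-\Psi_I$ consists of the terms with at least two factors $v_i$. Its modulus is thus at most
$$e^{p_I-y_I}\sum_{I'\subseteq I,\ |I'|\ge2}\ \prod_{i\in I'}(e\,p_i)\ \le\ e^{p_I-y_I}\cdot e^2\eta_I\,e^{e\,p_I}=O(\eta_I)\,e^{-y_I}.$$
Hence $|\Psi_I|\le e^{-y_I}(1+O(\eta_I))$. Since $\sum_iy_i\ge V(t)/2$, it follows that $\prod_I|\Psi_I|=O(e^{-V(t)/2})$.

If (3) holds and $t\notin\mathcal T$, then $2V(t)\ge(C_1-2)\ell-1$. For large $C_1$, the product is at most $\gamma$.

**Step 5: Frequencies in $\mathcal T$.** Define
$$\bar u_i(s)=\mathbb E\big[e^{\mathrm i\langle s,\theta(X_i)\rangle}\mid\text{no jump}\big],\qquad\bar v_i(t)=\mathbb E\big[e^{\mathrm itX_i}\mid\text{jump}\big],$$
with $\bar v_i=0$ if $p_i=0$. Let $q_I$ be the probability that no variable in $I$ jumps, and $q_{I,i}$ the probability that only $X_i$ does. These probabilities sum to at most $1$. By (4), with $s=s(t)$,
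$$\Psi_I(t)=\exp\Big(\sum_{i\in I}\log\bar u_i(s)\Big)\Big(q_I+\sum_{i\in I}q_{I,i}\,\frac{\bar v_i(t)}{\bar u_i(s)}\Big).\tag{5}$$

For complex $s$ with $\|s\|_\infty\le1/(4\xi)$, we have $|\bar u_i(s)-1|\le e^{1/4}-1<1/2$. So $\log\bar u_i$ and $1/\bar u_i$ are analytic on this polydisc and bounded by $2$. By Cauchy's estimates, their Taylor coefficients have modulus at most $2$. The same estimates along the line through $s$ show that their homogeneous parts of degree $n$ are at most $2(4\xi)^n$ when $\|s\|_\infty\le1$.

Replace both functions by their Taylor polynomials of total degree $r$. The error is at most $2(4\xi)^r=2e^{-4\ell}$. The number of monomials is at most
$$W:=(D+1)^r=e^{O(\sqrt{\ell\log\ell})}.$$
Power-series arithmetic computes all the coefficients in total time $N\,(W\ell)^{O(1)}$.

The exponent in (5) is now a single polynomial in $s$, which we evaluate at each $t\in\mathcal T$. Writing $a_{i,\mathbf n}$ for the coefficients of $1/\bar u_i$, the last sum in (5) becomes
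$$\sum_{|\mathbf n|\le r}s(t)^{\mathbf n}\ \sum_{i\in I}q_{I,i}\,a_{i,\mathbf n}\,\bar v_i(t).$$
For each $\mathbf n$, the inner sum is an exponential sum in $t$. It has at most $N_I$ terms, where $N_I$ is the number of atoms in block $I$. Lemma 4.2 evaluates it at all $t$, to within $e^{-4\ell}/W$, in time $(N_I+M)\,\ell^{O(1)}$.

The two factors in (5) have moduli at most $1$ and $2$. We therefore obtain each $\Psi_I(t)$ to within $O(ke^{-4\ell})$. Keeping track of constants, the error is at most $20ke^{-4\ell}\le\gamma/(2k)$. There are at most $k$ nonempty blocks, so their product is obtained to within $\gamma$. This proves (1).

The total time is $(N+MJ^2/\rho)(W\ell)^{O(1)}$. Since $J=e^{O(\sqrt{\ell\log\ell})}$, this is as claimed. ∎

### 5.2 A Multiscale Construction

A feature of width $w$ in the hockey stick requires about $R/w$ frequencies. Its height is only $O(w)$, so it tolerates relative error about $\Delta/w$. Under Lemma 5.3, every scale then has about the same cost, $R/\Delta=m$.

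Let $w_n=2^{-n}$, and let $n^*$ be the least integer $n\ge0$ with $w_n\le\Delta$. For $1\le n\le n^*$, put
$$\kappa_n=g_{w_n}-g_{w_{n-1}}=F_{w_{n-1}}-F_{w_n},\qquad\rho_n=\frac{\Delta}{6n^*w_{n-1}}\le\frac16.$$

**Algorithm 1 (Multiscale accountant).** Take $\gamma=(\beta/m)^{C_2}$ for a large constant $C_2$.

1. Approximate $\int g_1(x-\varepsilon_j)\,\mathsf{PLD}(dx)$ for all $|j|\le m'$, using Lemmas 4.2 and 3.3.
2. For each $n\in\{1,\dots,n^*\}$, repeat the following $\lceil\log_2(1/\gamma)\rceil$ times. Run Lemma 5.3 with $M=M_{w_n}$ and $\rho=\rho_n$. Let $\nu_G\le\mathsf{PLD}$ be the part of the PLD coming from outcomes in $G$. Approximate $\int\kappa_n(x-\varepsilon_j)\,\nu_G(dx)$ for all $j$, using Lemma 3.3.
3. For each $n$ and $j$, keep the largest of these approximations. Add them over $n$ to the value from step 1, and subtract $\beta/6$. Call the result $d_j$.
4. Apply Lemma 3.1 to $(d_j)$.

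*Proof of Theorem 5.1.* In step 2, the samples that Lemma 3.3 needs for $\nu_G$ are $|\mu|\,\mathbb E[e^{\mathrm itS}\mathbf 1_G]$, as in (2). Lemma 5.3 supplies them.

*The loss at one scale.* Fix $n$ and $j$, and write $E_n=\int\kappa_n(x-\varepsilon_j)\,\mathsf{PLD}(dx)$. Lemma 3.2 gives $\kappa_n\ge0$, so restricting to $\nu_G$ can only decrease this integral.

The same lemma gives $e^{\lambda x}\kappa_n(x-\varepsilon_j)\le3e^{1/2}<5$. Apply Lemma 5.3(2) to one fifth of this function, with $x=TS/(2\pi)$. It shows that the expected decrease is at most $\rho_nE_n+5\gamma$. By Markov's inequality, each repetition retains at least $(1-2\rho_n)E_n-10\gamma$ with probability at least $1/2$.

*Combining the scales.* By a union bound, with probability at least $1-\beta$, every call to Lemma 5.3 is accurate and some repetition succeeds for every $n$ and $j$. The numerical errors then total $O((n^*+1)e^{-L})$. Hence, up to an error of at most $\beta/12$, the number $d_j+\beta/6$ lies between the integrals of $\underline g(x-\varepsilon_j)$ and $g_{w_{n^*}}(x-\varepsilon_j)$ against $\mathsf{PLD}$, where
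$$\underline g=g_1+\sum_n(1-2\rho_n)\kappa_n=g_{w_{n^*}}-\sum_n2\rho_n\kappa_n.$$
Since $g_{w_{n^*}}\le g$, we get $d_j\le\delta(\varepsilon_j)$.

For the lower bound, we claim that
$$\underline g(y)\ge g(y-\Delta)-(n^*+1)e^{-L}.\tag{6}$$

- *Case I: $y\le\Delta$.* Here $\underline g(y)\ge g_1(y)\ge-e^{-L}$ and $g(y-\Delta)=0$.
- *Case II: $y>\Delta$.* Lemma 3.2 gives $g_{w_{n^*}}(y)\ge g(y)-e^{-L}$ and $\kappa_n(y)\le w_{n-1}\mathbf 1[y\le1]+e^{-L}$. Since $\sum_n2\rho_nw_{n-1}\le\Delta/3$, we obtain
$$\underline g(y)\ge g(y)-\tfrac\Delta3\mathbf 1[y\le1]-(n^*+1)e^{-L}.$$
For $\Delta<y\le1$ we have $g(y)-g(y-\Delta)=e^{-y}(e^\Delta-1)\ge\Delta/3$. For $y>1$ we have $g(y)\ge g(y-\Delta)$.

This proves (6). Our choice of $L$ ensures $(n^*+1)e^{-L}\le\beta/12$, so $d_j\ge\delta(\varepsilon_{j+1})-\beta/3$. The numbers $d_j$ are therefore good, and the output is tight.

*Running time.* Step 1 uses $M_1=\tilde O(R)$ frequencies and takes time $\tilde O(N+kR+m)$. Step 2 makes $\tilde O(1)$ calls to Lemma 5.3. Each has $M_{w_n}/\rho_n=\tilde O(R/\Delta)=\tilde O(m)$, and so takes time $O^*(N+m)$. The remaining work is $\tilde O(m)$. ∎

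### 5.3 Structured Supports

For structured inputs, we need neither randomness nor the factor hidden in $O^*$.

**Theorem 5.4.** *Suppose that each PLD either has $O(1)$ atoms, or has finite atoms forming an arithmetic progression with its own offset and step. Then tight estimates can be computed deterministically in time $\tilde O(N+m)$.*

*Proof.* By Corollary 3.4, it suffices to evaluate $\prod_i\phi_i(t)$ to within $\gamma=e^{-L}/M$ for $|t|\le M=M_\Delta$. We use $\phi_i$, $V$ and $\ell$ as in Lemma 5.3.

Let $X_i$ have $N_i$ atoms, and let $c$ be one of them. Under the hypothesis, $|\phi_i|^2$ is an exponential sum with $O(N_i)$ terms. Likewise, a polynomial of degree $r$ in $e^{-\mathrm itc}\phi_i(t)$ is an exponential sum with $N_ir^{O(1)}$ terms. These sums can be expanded in time $\tilde O(N_ir^{O(1)})$, using the FFT in the case of a progression.

Compute $V$ to within $1$ by Lemma 4.2. Let $\mathcal T$ be the set where the computed value is at most $2\ell+1$. Outside $\mathcal T$ we have $\prod_i|\phi_i|\le e^{-V/2}\le\gamma$, and we output zero.

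Apply Lemma 5.2 to $\mathcal T$. For each $i$, choose the atom $c_i$ that minimizes
$$\sigma_i=\sum_l\mathbb E\,|e^{\mathrm ib_l(X_i-c_i)}-1|^2=2\sum_l\big(1-\operatorname{Re}\,e^{-\mathrm ib_lc_i}\phi_i(b_l)\big).$$
Comparison with a random atom gives $\sum_i\sigma_i\le2\sum_lV(b_l)=O(\ell^2)$.

Put $z_i(t)=1-e^{-\mathrm itc_i}\phi_i(t)$. For $t\in\mathcal T$ we have $|e^{\mathrm ity}-1|\le\sum_l|e^{\mathrm ib_ly}-1|$, and so $|z_i(t)|^2\le D\sigma_i$. Only $O(\ell^3)$ indices have $D\sigma_i>1/4$. We evaluate their factors individually by Lemma 4.2.

Every other index has $|z_i|\le1/2$ on $\mathcal T$, so
$$\log(1-z_i)=-\sum_{n\le r}z_i^n/n+O(2^{-r}).$$
Take $r=O(\ell)$ large enough that the total remainder is a small multiple of $\gamma$. The sum of these polynomials over $i$ is one exponential sum with $\tilde O(N)$ terms and total coefficient size at most $k2^{r+1}$. Evaluate it by Lemma 4.2, exponentiate, and restore the phases $e^{\mathrm itc_i}$. All the true factors have modulus at most $1$, so the total error is at most $\gamma$. ∎

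### 5.4 Comparison to Previous Work

The bounds of [10, 12] assume access to cumulative distribution functions. Explicit lists provide this access after sorting, so the bound of [10] becomes $\tilde O(N+km)$ in our model. For $N=O(k)$, $m=k$, bounded $R$ and inverse-polynomial $\beta$, Theorem 5.1 improves it from quadratic to almost linear. When each loss has range $\tilde O(R/\sqrt k)$, as in the motivating setting of [10], Theorem 4.3 already gives deterministic time $\tilde O(N+\sqrt k\,m)$.

Theorem 5.4 covers the problem of Murtagh and Vadhan [15], since an $(\varepsilon_i,\delta_i)$-private mechanism is dominated by a PLD with three atoms. It also covers truncated discrete Gaussian PLDs with different variances.

The closest algorithmic result is due to Chen, Ma, Mao and Zhang [4, Section 4.2]. In work on counting knapsack solutions, they use power sums and nonuniform FFTs to multiply characteristic functions of two-point variables in near-linear time. For two-point variables, their routine could replace the product evaluation in Theorem 5.4. Lemma 5.3 places no restriction on the supports.

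Several other ingredients have earlier sources. Accounting through characteristic functions is due to Zhu et al. [19]. Dropping frequencies with negligible transform appears in [5], and in [18] for privacy accounting. The random blocks are a form of color-coding [1], used for Subset Sum by Bringmann [2]. Dividing the work across scales follows the idea of multilevel Monte Carlo [11].

## 6 Discussion & Open Problems

Over any polylogarithmic range of $\varepsilon$, and with inverse-polynomial $\beta$, tight estimates of an arbitrary composition cost almost no more than reading the input and filling the grid.

We have not proved the strongest natural statement, which is deterministic time $\tilde O(N+m)$ for all inputs. Theorem 5.1 falls short of it in three ways.

- It is randomized, so its estimates are valid only with probability $1-\beta$. Theorems 4.3 and 5.4 give validity with certainty.
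- It has the subpolynomial factor $e^{O(\sqrt{\ell\log\ell})}$, which comes from balancing the number of jumps against the number of Taylor monomials.
- It has the term $kR$, which matters when the range of $\varepsilon$ is large.

The lower bound of $N+m$ applies to algorithms that write a value at every grid point. It remains open how much faster one can answer a single query, or produce an estimate on a sparse adaptive grid.

Finally, our theorems count arithmetic operations on finitely supported inputs. A continuous PLD must first be discretized or, for Theorem 4.3, integrated against the kernel $K$. We have neither analyzed floating-point error nor implemented the algorithms. Theorem 4.3 appears to be the most suitable for practice.
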